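\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\cO}{{\mathscr O}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\D}{{\mathbf D}^b_{\mathrm{coh}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

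\begin{document}

\title{Special varieties and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of Campana's birational classification can be read off
from the derived category of a smooth complex projective variety. The
following are shown to be derived invariants:
\begin{itemize}
\item[--] in every dimension, the fibrations of orbifold general type and
their orbifold bases, taken with classical multiplicities, and hence
classical specialness;
\item[--] in every dimension, weak specialness;
\item[--] in dimension three, rational connectedness.
\end{itemize}
For specialness with minimal multiplicities the problem is only partly
solved: we prove invariance when the equivalence is fibred in abelian
varieties, and in that case we also identify the algebras of holomorphic
tensors. Rational connectedness in higher dimension is treated only when
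$\kappa(X,-K_X)\geq\dim X-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ and $Y$ be smooth complex projective varieties with
$\D(X)\iso\D(Y)$. They have the same dimension and the same canonical ring,
but they need not be birational. It is natural to ask whether they
nevertheless occupy the same place in the birational classification.

Besides the Kodaira dimension, this classification rests on two properties.
One is rational connectedness. The other is Campana's
\emph{specialness}~\cite{Cam04}, the absence of fibrations whose base is of
general type once multiple fibres are taken into account. The purpose of this
paper is to study the derived invariance of these properties.

\subsection{}
Specialness comes in three forms. To a fibre $\sum m_iE_i$ over a prime
divisor one can attach the \emph{classical} multiplicity $\gcd m_i$ or the
\emph{minimal} multiplicity $\min m_i$. These give two sets of fibrations of
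general type,
\[ \Gen^*(X)\subseteq\Gen(X), \]
ordered by domination (Definition~\ref{def:gen}). The variety $X$ is called
\begin{itemize}
\item[--] \emph{special} if $\Gen(X)$ is empty;
\item[--] \emph{classically special} if $\Gen^*(X)$ is empty;
\item[--] \emph{weakly special} if no finite \'etale cover of $X$ rationally
dominates a positive-dimensional variety of general type.
\end{itemize}
The distinction is a real one; see for example~\cite{BCJW}.

\subsection{}
\label{subsec:earlier}
Toda~\cite{Tod} showed that an equivalence respects the Iitaka fibration, and
induces equivalences between its fibres. Lombardi and Popa~\cite{LP} proved
that the existence of a fibration over a curve of genus at least two is a
derived invariant. Caucci and Lombardi~\cite{CL} extended this to irregular
fibrations over varieties of general type. These last two results depend on
the Albanese map, so they do not see regular bases, such as a line with many
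multiple fibres. For elliptic surfaces the multiple fibres of a partner are
known from the work of Bridgeland and Maciocia~\cite{BM}.

Two facts stand in the way of a general statement. Multiplicities measure the
existence of rational points on fibres, and rational points are not preserved
by derived equivalences over general fields~\cite{AAFH}. Weak specialness
involves all \'etale covers, and the fundamental group is not preserved
either~\cite{Sch}.

\subsection{}
Our main results have no hypothesis on the dimension, the Kodaira dimension or
the irregularity. In all of them $X$ and $Y$ are derived equivalent.

\vspace{1mm}\noindent
{\bf Theorem~\ref{thm:classical}.}
{\em There is an order-preserving bijection $\Gen^*(X)\iso\Gen^*(Y)$, under
which corresponding fibrations have the same classical orbifold base. In
particular, $X$ is classically special if and only if $Y$ is.}

\vspace{1mm}\noindent
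{\bf Theorem~\ref{thm:weak}.}
{\em A variety of general type is rationally dominated by $X$, respectively by
a finite \'etale cover of $X$, if and only if the same holds for $Y$. In
particular, $X$ is weakly special if and only if $Y$ is.}

\vspace{1mm}\noindent
{\bf Theorem~\ref{thm:rc}.}
{\em Assume that $X$ is rationally connected, and that $\dim X=3$ or
$\kappa(X,-K_X)\geq\dim X-1$. Then $Y$ is rationally connected.}

\subsection{}
After recalling in Section~\ref{sec:prel} that the Euler pairing computes the
index of a variety over a field of Laurent series, we attach to an equivalence
in Section~\ref{sec:leaves} two fibrations $X\dra B$ and $Y\dra B$ over one
base. Their general fibres, the \emph{leaves}, are compact, have numerically
trivial canonical class, and are derived equivalent in families. The
construction follows the pattern of~\cite{Tod}, with Campana's quotient by
chains of subvarieties in place of the Iitaka fibration.

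In Section~\ref{sec:gen} we show that a fibration of general type contracts
the leaves, and we compare multiplicities along formal arcs in $B$.
Section~\ref{sec:abelian} gives finer results for abelian leaves, and
Section~\ref{sec:rc} deals with rational connectedness.

\subsection{}
Two questions are not settled here. We prove $\Gen(X)\iso\Gen(Y)$ only when
the leaves are abelian varieties (Theorem~\ref{thm:abelian}). The reason is
that the Euler pairing detects zero-cycles of degree one rather than points,
and these differ already for Enriques surfaces over $\C((t))$~\cite{Laf}. We
also do not know whether rational connectedness is a derived invariant in
general in dimension four or more.

\vspace{1.5mm}\noindent
\textbf{Conventions.} Varieties are irreducible, and are defined over $\C$
unless another field is named. Equivalences are exact and linear, and functors
are derived. A \emph{fibration} is a dominant rational map $V\dra W$ such that
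$\C(W)$ is algebraically closed in $\C(V)$; fibrations defining the same
subfield are identified. A \emph{Laurent field} is a field $L=k((t))$ with $k$
algebraically closed of characteristic zero. Its unique extension of degree $e$
is $L_e=k((t^{1/e}))$. A \emph{tensor} on a smooth variety $V$ is a section of
$(\Omega^1_V)^{\otimes m}$ for some $m\geq 0$. Numerical equivalence is written
$\equiv$.

\section{Preliminaries}
\label{sec:prel}

This section contains the facts about indices and multiplicities that will be
needed later.

\subsection{}
The \emph{index} of a variety over a field is the greatest common divisor of
the degrees of its closed points. The next result is due to Esnault, Levine and
Wittenberg~\cite{ELW}. We include the short proof.

\begin{lemma}
\label{lem:index}
Let $V$ be a smooth projective variety over a Laurent field $L$. The index of
$V$ generates the same ideal of $\Z$ as the values of the Euler pairing
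\[ \chi(E,E')=\sum_i(-1)^i\dim_L\Ext^i(E,E'),\qquad E,E'\in\D(V). \]
Hence the index is invariant under $L$-linear derived equivalences.
\end{lemma}

\begin{proof}
A closed point $x$ has degree $\chi(\cO_V,\cO_x)$. Since
$\chi(E,E')=\chi(V,E^\vee\otimes E')$, it remains to show that the index
divides $\chi(V,E)$ for every coherent sheaf $E$.

Choose a regular projective model over $k[[t]]$ whose special fibre has simple
normal crossing support. Write this fibre as $mD$, where $m$ is the greatest
common divisor of its multiplicities. Each multiplicity is the degree of a
closed point of $V$, given by an arc transverse to the corresponding component.
So the index divides $m$. Extend $E$ to a coherent sheaf $\cE$ on the model.
The line bundle $\cO_D(D)$ is torsion, so twisting by it does not change Euler
characteristics. Therefore
\[ \chi(V,E)=\chi(\cE\otimes\cO_{mD})
=\sum_{i=0}^{m-1}\chi(\cE\otimes\cO_D(-iD))=m\,\chi(\cE\otimes\cO_D).
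\qedhere \]
\end{proof}

\subsection{}
\label{subsec:mult}
Let $\varphi:V\dra W$ be a fibration of smooth projective varieties, and let
$D\subset W$ be a prime divisor. The completed strict henselization of
$\cO_{W,D}$ has as fraction field a Laurent field $L\supset\C(W)$, which we
call the \emph{Laurent field of $D$}. Let $U$ be the generic fibre of $\varphi$
on an open set where $\varphi$ is defined, and put
\[ \Sigma(\varphi,D)=\{e\geq 1\ :\ U(L_e)\neq\emptyset\}. \]
This set does not depend on the open set. Indeed, $U$ is smooth and
geometrically integral, so by the implicit function theorem $U(L_e)$ is empty
or Zariski dense. Define
\[ m(\varphi,D)=\min\Sigma(\varphi,D),\qquad
m^*(\varphi,D)=\gcd\Sigma(\varphi,D). \]

These are Campana's two multiplicities. To see this, resolve $\varphi$ and let
$m_i$ be the coefficients in $\varphi^*D$ of the components that dominate $D$.
Transverse arcs show that each $m_i$ lies in $\Sigma(\varphi,D)$. Conversely an
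$L_e$-point extends to an arc, and the order of $t$ along this arc expresses $e$
as a combination of the $m_i$ with non-negative integer coefficients.

\begin{definition}
\label{def:gen}
The \emph{orbifold base} and the \emph{classical orbifold base} of $\varphi$
are given by the divisors
\[ \Delta_\varphi=\sum_D\Big(1-\frac1{m(\varphi,D)}\Big)D,\qquad
\Delta^*_\varphi=\sum_D\Big(1-\frac1{m^*(\varphi,D)}\Big)D \]
on the smooth projective models of $W$. We let $\Gen(V)$, respectively
$\Gen^*(V)$, be the set of fibrations with $\dim W>0$ for which
$K_W+\Delta_\varphi$, respectively $K_W+\Delta^*_\varphi$, is big on every such
model.
\end{definition}

\section{The leaves of an equivalence}
\label{sec:leaves}

In this section we show that every equivalence is, on dense open sets, a family
of equivalences between varieties with numerically trivial canonical class.

\subsection{}
From now on $X$ and $Y$ are smooth projective of dimension $n$, and an
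equivalence $\D(X)\ra\D(Y)$ is fixed. By Orlov's theorem it has a kernel
$\cP\in\D(X\times Y)$. Let $\cQ$ be the kernel of the inverse, let $Z$ be the
support of $\cP$, and let $p:Z\ra X$ and $q:Z\ra Y$ be the projections. We use
the following standard facts (\cite{Kaw}, \cite[Section 6.1]{Huy}):
\begin{itemize}
\item[a.] $\cQ$ also has support $Z$;
\item[b.] $p$ and $q$ are surjective, with connected fibres;
\item[c.] $p^*K_X$ and $q^*K_Y$ have the same degree on every complete curve
in $Z$.
\end{itemize}

Let $R\subset X\times X$ be the image of $Z\times_YZ$. It is a closed,
reflexive and symmetric relation. Its $j$-fold composites $R_j$ are closed, and
their union is an equivalence relation on $X$. In the same way we obtain
relations $R'_j$ on $Y$.

\begin{lemma}
\label{lem:chains}
For every $x\in X$ and $j\geq 1$, the divisor $K_X$ is numerically trivial on
the set $R_j(x)$ of points $R_j$-related to $x$. The same holds on $Y$.
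\end{lemma}

\begin{proof}
Consider the projective scheme of chains $(x=x_0,y_1,x_1,\dots,y_j,x_j)$ in
which consecutive entries form a point of $Z$. The last projection maps it onto
$R_j(x)$. By~(c), the pull-backs of the canonical divisors under all the
projections have the same degree on any curve in this scheme. The first
projection is constant, so this degree is zero.
\end{proof}

\begin{proposition}
\label{prop:leaves}
There are dense open sets $X^\circ\subset X$ and $Y^\circ\subset Y$, a smooth
affine variety $B$, and smooth projective surjections with connected fibres
\[ f:X^\circ\ra B,\qquad g:Y^\circ\ra B, \]
such that
\begin{enumerate}
\item $p^{-1}(X^\circ)=q^{-1}(Y^\circ)$, and $fp=gq$ on this set $Z^\circ$;
\item $X^\circ\times_BX^\circ\subset R_j$ and
$Y^\circ\times_BY^\circ\subset R'_j$ for some $j$;
\item the fibres of $f$ and $g$ have numerically trivial canonical class.
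\end{enumerate}
\end{proposition}

\begin{proof}
We use Campana's quotient theorem (\cite{Cam81}, \cite[IV.4.16]{Kol}). It says
that, given finitely many proper families of connected closed subsets of a
normal projective variety, there is a proper morphism with connected fibres,
defined on a dense open set, whose very general fibre is an equivalence class
for the relation of being joined by a chain of members. Apply it to the sets
$Z_y=p(q^{-1}(y))$. We obtain $f:X^\circ\ra B$ whose very general fibre is a
class of $\bigcup R_j$. We may shrink $B$ at will, so we assume that $B$ is
smooth and affine and that $f$ is smooth and surjective.

The pairs $(x,x')\in R$ with $x\in X^\circ$ and $x'\notin f^{-1}(f(x))$ form a
constructible set. Its image in $B$ misses the very general point, so after
shrinking $B$ it is empty. The very general point of the irreducible variety
$X^\circ\times_BX^\circ$ lies in $\bigcup R_j$, so the whole variety lies in one
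$R_j$. Thus every fibre of $f$ is an equivalence class.

It follows that each $Z_y$ is either contained in a fibre of $f$ or disjoint
from $X^\circ$. Let $Y^\circ$ be the complement of the closed set
$q(p^{-1}(X\setminus X^\circ))$. Then $p^{-1}(X^\circ)=q^{-1}(Y^\circ)$. The
image of $(q,fp):Z^\circ\ra Y^\circ\times B$ is closed, and its projection to
$Y^\circ$ is proper and bijective. Since $Y^\circ$ is normal and we are in
characteristic zero, this image is the graph of a morphism $g$. The morphism
$g$ is proper because $Z^\circ$ is proper over $B$ and surjects onto $Y^\circ$.
Its fibres $q(p^{-1}(f^{-1}(b)))$ are connected by~(b), and any two points of
one fibre are $R'_{j+1}$-related. Shrinking $B$ makes $g$ smooth. This proves
(1) and (2), and (3) follows from Lemma~\ref{lem:chains} and adjunction.
\end{proof}

\subsection{}
We call the fibres $X_b$ and $Y_b$ the \emph{leaves}, and we write
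$d=n-\dim B$ for their dimension. A numerically trivial line bundle on a leaf
has at most one section up to scalars. So the ratio of two sections of $mK_X$
is constant on general leaves, for any $m\in\Z$, and
\begin{equation}
\label{eq:d}
d\leq n-\kappa(X,K_X),\qquad d\leq n-\kappa(X,-K_X).
\end{equation}
The next statement is of the kind proved by Toda~\cite{Tod} and by Lieblich and
Olsson~\cite{LO}.

\begin{proposition}
\label{prop:relative}
For every field $L\supset\C$ and every $b\in B(L)$ there is a Fourier--Mukai
equivalence $\D(X_b)\iso\D(Y_b)$ defined over $L$.
\end{proposition}

\begin{proof}
Let $\cP^\circ$ and $\cQ^\circ$ be the restrictions of the kernels to
$X^\circ\times Y^\circ$, and put $\Lambda=\cO(B)=\cO(X^\circ)$. By~(a) and
Proposition~\ref{prop:leaves}(1), these restrictions are still inverse under
convolution. Convolution with $\cQ^\circ$ therefore identifies
$\Ext^i(\cP^\circ,\cP^\circ)$ with
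$\Ext^i_{X^\circ\times X^\circ}(\cO_\Delta,\cO_\Delta)$. This group vanishes
for $i<0$. For $i=0$ it is $\Lambda$, acting through $f$.

For $\lambda\in\Lambda$ the function $f^*\lambda-g^*\lambda$ on
$X^\circ\times Y^\circ$ vanishes on $Z^\circ$, so it acts nilpotently on
$\cP^\circ$. As $\Lambda$ is reduced, it acts by zero. Hence the truncation
$\tau_{\leq0}\R\End(\cP^\circ)$ is quasi-isomorphic, as a dg algebra over
$\Lambda\otimes\Lambda$, to the diagonal algebra $\Lambda$. This makes
$\cP^\circ$ a $\Lambda$-module in the $\Lambda\otimes\Lambda$-linear dg category
of quasi-coherent complexes on $X^\circ\times Y^\circ$. Since $f\times g$ is
flat, such modules are the quasi-coherent complexes on
$X^\circ\times_BY^\circ$. So $\cP^\circ$ is the direct image of a complex $\cP'$
on the fibre product. It has bounded coherent cohomology, and is therefore
perfect. Likewise $\cQ^\circ$ is the direct image of a perfect complex $\cQ'$.

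Because $f$ and $g$ are smooth, $(X^\circ\times_BY^\circ)\times X^\circ$ and
$X^\circ\times(Y^\circ\times_BX^\circ)$ meet transversally. Hence the
convolution of $\cP'$ and $\cQ'$ relative to $B$ has direct image $\cO_\Delta$
under the closed embedding
$X^\circ\times_BX^\circ\subset X^\circ\times X^\circ$. It is then itself the
structure sheaf of the diagonal. The same holds for the convolution in the
other order. Both identities are preserved by base change along $b$.
\end{proof}

Together with Lemma~\ref{lem:index} this gives the fact on which all our
comparisons rest.

\begin{corollary}
\label{cor:index}
Let $L\supset\C$ be a Laurent field and $b\in B(L)$. Then $X_b$ and $Y_b$ have
the same index. In particular, if one has an $L$-point, the other has index
one.
\end{corollary}

\section{Fibrations of general type}
\label{sec:gen}

We first show that the fibrations we are interested in factor through $B$, and
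then compare their multiplicities on the two sides.

\subsection{}
The following lemma is a case of Campana's result that fibrations of general
type contract special fibres~\cite{Cam04}. In our situation it has a direct
proof.

\begin{lemma}
\label{lem:contract}
Let $V$ be smooth and projective. Let $h:V^\circ\ra T$ be a smooth projective
surjection from a dense open set to a smooth variety, whose fibres are connected
and have numerically trivial canonical class. Then every $\varphi:V\dra W$ in
$\Gen(V)$ factors rationally through $h$.
\end{lemma}

\begin{proof}
Let $F$ be a fibre of $h$. By Yau's theorem and the Bochner principle, every
tensor on $F$ is parallel for a Ricci-flat metric (see~\cite{Bea}). It is
therefore zero or nowhere vanishing. The conormal bundle of $F$ is trivial, so
$(\Omega^1_V)^{\otimes m}|_F$ has a filtration by subbundles whose quotients are
sums of tensor powers of $\Omega^1_F$. By looking at its leading term we see
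that a section of $(\Omega^1_V)^{\otimes m}|_F$ is also zero or nowhere
vanishing.

The valuation of a prime divisor $E\subset V$ restricts to $\C(W)$ either
trivially or as a multiple of a divisorial valuation. Only finitely many $E$
have image of codimension at least two in a given model of $W$. So we can
choose the smooth projective model $W$ in such a way that every $E$ dominates
either $W$ or a prime divisor of $W$.

Let $r=\dim W$ and let $l$ be sufficiently divisible. A section of
$l(K_W+\Delta_\varphi)$ pulls back to a rational section of
$(\Omega^r_V)^{\otimes l}$, regular along every $E$ that dominates $W$. Suppose
$E$ dominates a prime divisor $D$, and that a local equation $t$ of $D$ has
order $e$ along $E$. Then $e\geq m=m(\varphi,D)$ by~(\ref{subsec:mult}). The
form $dt$ vanishes to order at least $e-1$ along $E$, so the pull-back has order
at least
\[ l\big(e-1-e(1-1/m)\big)=l(e/m-1)\geq 0. \]
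Thus it is a regular tensor on $V$.

Since $K_W+\Delta_\varphi$ is big, we obtain nonzero tensors $s_0,\dots,s_N$ on
$V$ with $s_i=u_is_0$, where the rational functions $u_i$ generate $\C(W)$. Take
a general fibre $F$ and a general point $x\in F$. The tensor $s_i-u_i(x)s_0$
vanishes at $x$, hence along all of $F$. So each $u_i$ is constant on general
fibres, and belongs to $\C(T)$.
\end{proof}

\subsection{}
Let $\psi:B\dra W$ be a fibration, with $W$ smooth and projective. Then $\psi f$
and $\psi g$ are fibrations of $X$ and $Y$.

\begin{proposition}
\label{prop:mult}
For every prime divisor $D\subset W$ we have $m^*(\psi f,D)=m^*(\psi g,D)$.
\end{proposition}

\begin{proof}
Shrink $B$ so that $\psi$ is a morphism, and let $L$ be the Laurent field of
$D$. Take $e\in\Sigma(\psi f,D)$. There is a point of $X^\circ(L_e)$ over the
canonical point of $W(L)$. Let $b\in B(L_e)$ be its image. By
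Corollary~\ref{cor:index}, the $L_e$-variety $Y_b$ has closed points of degrees
$e_1,\dots,e_s$ with greatest common divisor one. Each $ee_i$ lies in
$\Sigma(\psi g,D)$, so $m^*(\psi g,D)$ divides $e$. As $e$ was arbitrary,
$m^*(\psi g,D)$ divides $m^*(\psi f,D)$. The roles of $X$ and $Y$ can be
exchanged.
\end{proof}

\begin{theorem}
\label{thm:classical}
There is an order-preserving bijection $\Gen^*(X)\iso\Gen^*(Y)$, under which
corresponding fibrations have the same classical orbifold base. In particular,
$X$ is classically special if and only if $Y$ is.
\end{theorem}

\begin{proof}
We have $\Gen^*\subseteq\Gen$, because $\Delta^*_\varphi\leq\Delta_\varphi$. By
Proposition~\ref{prop:leaves} and Lemma~\ref{lem:contract}, every member of
$\Gen^*(X)$ is $\psi f$ for a unique fibration $\psi$ of $B$, and similarly for
$Y$. By Proposition~\ref{prop:mult}, $\Delta^*_{\psi f}=\Delta^*_{\psi g}$ on
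every model of the base. So $\psi f\mapsto\psi g$ is the required bijection.
\end{proof}

\subsection{}
We turn to \'etale covers. They cannot all be transported from $X$ to $Y$, but
those that come from $B$ can.

\begin{proposition}
\label{prop:covers}
Let $B'\ra B$ be a finite \'etale cover. Then $X^\circ\times_BB'$ extends to a
finite \'etale cover of $X$ if and only if $Y^\circ\times_BB'$ extends to a
finite \'etale cover of $Y$.
\end{proposition}

\begin{proof}
Assume that the first cover extends. By purity of the branch locus it is enough
to show that the second is unramified along each prime divisor $E\subset Y$.
Let $L$ be the Laurent field of $E$, and let $b\in B(L)$ be the image of the
canonical point of $Y^\circ(L)$. The fibre $B'_b$ is a disjoint union of schemes
$\Spec L_r$, and we must show that every $r$ equals one.

Suppose $X_b$ has an $L_e$-point. It extends to a morphism
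$\Spec k[[t^{1/e}]]\ra X$, along which any finite \'etale cover of $X$ splits.
Thus $B'_b$ splits over $L_e$, which means that every $r$ divides $e$. So every
$r$ divides the index of $X_b$. Since $Y_b$ has an $L$-point, this index is one
by Corollary~\ref{cor:index}. The converse is symmetric.
\end{proof}

\begin{theorem}
\label{thm:weak}
A variety of general type is rationally dominated by $X$, respectively by a
finite \'etale cover of $X$, if and only if the same holds for $Y$. In
particular, $X$ is weakly special if and only if $Y$ is.
\end{theorem}

\begin{proof}
Let $X'\ra X$ be a connected finite \'etale cover, and let $X'\dra W$ be
dominant, with $W$ of general type and of positive dimension. Replacing $\C(W)$
by its algebraic closure in $\C(X')$, we may assume that the map belongs to
$\Gen(X')$.

Let $X'|_{X^\circ}\ra B'\ra B$ be the Stein factorization. Then $B'\ra B$ is
finite \'etale, and the fibres over $B'$ are \'etale covers of leaves. By
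Lemma~\ref{lem:contract}, $B'$ dominates $W$. The cover $X^\circ\times_BB'$ lies
between $X'|_{X^\circ}$ and $X^\circ$, so it extends to an \'etale cover of $X$.
By Proposition~\ref{prop:covers}, $Y^\circ\times_BB'$ extends to an \'etale
cover $Y'$ of $Y$. It is connected and dominates $B'$, hence also $W$. If
$X'=X$, then $B'=B$ and $Y'=Y$.
\end{proof}

\section{Abelian leaves}
\label{sec:abelian}

When the leaves are abelian varieties, index one implies the existence of a
point, and the comparison can be pushed further.

\subsection{}
The leaves of $X$ are abelian varieties (possibly points) whenever $d\leq 1$.
By~\eqref{eq:d} this holds if $K_X$ or $-K_X$ has Iitaka dimension at least
$n-1$. They are also abelian if $X$ has maximal Albanese dimension: the
cotangent bundle of a general leaf is then generically generated by parallel
forms, so it is trivial.

\begin{theorem}
\label{thm:abelian}
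Assume that the leaves of $X$ are abelian varieties. Then
\begin{itemize}
\item[a.] there is an order-preserving bijection $\Gen(X)\iso\Gen(Y)$ which
preserves orbifold bases, and so $X$ is special if and only if $Y$ is;
\item[b.] there is an isomorphism of graded algebras
\[ \bigoplus_m H^0(Y,(\Omega^1_Y)^{\otimes m})\iso
\bigoplus_m H^0(X,(\Omega^1_X)^{\otimes m}) \]
which commutes with permutations of the tensor factors.
\end{itemize}
\end{theorem}

Part~(b) applies in particular to holomorphic forms and to symmetric
differentials.

\begin{proof}[Proof of \textup{(a)}]
A derived partner of an abelian variety is abelian~\cite{HN}, so by
Proposition~\ref{prop:relative} the leaves of $Y$ are abelian as well. Let $L$
be a Laurent field and $b\in B(L)$. Then $X_b$ and $Y_b$ are torsors under
abelian varieties. The class of such a torsor is killed by the degree of any
closed point, so a torsor of index one is trivial. Corollary~\ref{cor:index}
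gives
\begin{equation}
\label{eq:points}
X_b(L)\neq\emptyset\iff Y_b(L)\neq\emptyset .
\end{equation}
Hence $\Sigma(\psi f,D)=\Sigma(\psi g,D)$ for all $\psi$ and $D$, and we
conclude as in Theorem~\ref{thm:classical}.
\end{proof}

\subsection{}
For~(b) put $K=\C(B)$. The generic fibres $F$ of $f$ and $F'$ of $g$ are torsors
under abelian varieties $A$ and $A'$ over $K$. By Rouquier's
theorem~\cite[Th\'eor\`eme 4.18]{Rou}, conjugation by an equivalence identifies
the groups $\Aut^0\times\Pic^0$ of the two sides. The kernel of
Proposition~\ref{prop:relative} is defined over $K$, so
$A\times\hat A\iso A'\times\hat A'$ over $K$. By Poincar\'e reducibility there
is an isogeny $\alpha:A\ra A'$ over $K$.

Let $N>0$ kill the classes of both torsors. Then there are $K$-morphisms
$u:F\ra A'$ and $v:F'\ra A'$ with
\[ u(x+a)=u(x)+N\alpha(a),\qquad v(y+a')=v(y)+Na'. \]
If $h:F\ra F'$ is an $\alpha$-equivariant morphism defined over an extension of
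$K$, then $vh-u$ is a constant map to $A'$. Call $h$ \emph{admissible} if this
constant is a torsion point. Admissible maps exist over $\bar K$, because
$A'(\bar K)$ is divisible. Any two differ by translation by a torsion point. In
particular, every admissible map is defined over a finite extension of $K$.

\begin{lemma}
\label{lem:admissible}
Let $E\subset X$ be a prime divisor, with Laurent field
$L\supset\C(X)\supset K$. There is an admissible map defined over $L$.
\end{lemma}

\begin{proof}
The torsor $F$ has a canonical $L$-point, so $F'$ has an $L$-point
by~\eqref{eq:points}. Hence there is an $\alpha$-equivariant map $h_0$ over $L$.
Put $c=vh_0-u\in A'(L)$.

Consider the $k[[t]]$-points of the identity component of the N\'eron model of
$A'_L$. They form a subgroup of finite index $M$ in $A'(L)$. This subgroup is
divisible, by Hensel's lemma, since $k$ is algebraically closed of
characteristic zero. So $Mc=MNc'$ for some $c'\in A'(L)$. Then $c-Nc'$ is
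torsion, and $h_0-c'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:abelian}(b)}]
Let $K_1/K$ be finite. Translation by a torsion point of $A'(K_1)$ acts with
finite order on the $K_1$-vector space
\[ H^0\big(F'_{K_1},(\Omega^1_{F'_{K_1}/\C})^{\otimes m}\big). \]
The sheaf $\Omega^1_{F'_{K_1}/\C}$ is an extension of the relative differentials
by the differentials of $K_1$. So its $m$-th tensor power is filtered by
subbundles with trivial quotients, on whose sections translations act as the
identity. The action is therefore unipotent. Being of finite order, it is
trivial.

Let $s$ be a tensor on $Y$. By what we have just seen, $h^*s$ does not depend on
the admissible map $h$. It is thus Galois invariant, and descends to a rational
tensor $s'$ on $X$.

We check that $s'$ is regular along a prime divisor $E\subset X$. By
Lemma~\ref{lem:admissible} we may take $h$ to be defined over a finite extension
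$K_1\subset L$ of $K$. Let $X_1$ be the normalization of $X$ in the field
$\C(X)\otimes_KK_1$. The embedding of this field in $L$ singles out a prime
divisor $E_1\subset X_1$ over $E$, with ramification index one. So $X_1\ra X$ is
\'etale at the generic point of $E_1$. The rational map $X_1\dra Y$ given by $h$
is defined at that point, because $Y$ is projective. Hence $h^*s$ is regular
along $E_1$, and $s'$ is regular along $E$.

Thus $s\mapsto s'$ is a homomorphism from the tensor algebra of $Y$ to that of
$X$, compatible with permutations. It is injective because admissible maps are
\'etale. By symmetry there is an injection in the other direction, and the
graded pieces are finite dimensional. So it is an isomorphism.
\end{proof}

\section{Rational connectedness}
\label{sec:rc}

Derived equivalent threefolds have the same Hodge numbers, by Popa and
Schnell~\cite{PS}. This does not decide rational connectedness, as the product
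of a line and an Enriques surface shows. The leaves supply what is missing.

\subsection{}
We need two published results.
\begin{itemize}
\item[--] (Antieau--Krashen--Ward~\cite{AKW}.) If $F$ and $F'$ are derived
equivalent curves of genus one over a field, then $F'\iso\Pic^r_F$ for some
integer $r$. One may take $r\neq0$, since $\Pic^r_F$ is periodic in $r$.
\item[--] (Cao--H\"oring~\cite{CH}.) If $V$ is smooth and projective with $-K_V$
nef, then $V$ is a locally trivial fibre bundle, with rationally connected
fibre, over a smooth projective variety with numerically trivial canonical
class. Its universal cover is a product of an affine space, Calabi--Yau and
hyperk\"ahler manifolds, and a rationally connected manifold.
\end{itemize}

\begin{theorem}
\label{thm:rc}
Assume that $X$ is rationally connected, and that $\dim X=3$ or
$\kappa(X,-K_X)\geq\dim X-1$. Then $Y$ is rationally connected.
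\end{theorem}

\begin{proof}
If $d=0$, then $X$ and $Y$ are birational. If $d=1$, the generic fibres $F$ and
$F'$ of $f$ and $g$ are derived equivalent curves of genus one. The morphism
$F\ra\Pic^r_F\iso F'$ given by $x\mapsto\cO(rx)$ is finite. So $X$ dominates
$Y$, and $Y$ is rationally connected. By~\eqref{eq:d} this settles the second
case of the theorem. Since $K_X\not\equiv0$, it remains to treat $n=3$, $d=2$.

Now $B$ is an open subset of $\bP^1$. The general members of the pencils defined
by $f$ and $g$ are pairwise disjoint, so these maps extend to morphisms
$f:X\ra\bP^1$ and $g:Y\ra\bP^1$. Let $S$ and $S'$ be general fibres. As $f$ is
flat, $X^\circ\times_BX^\circ$ is dense in $X\times_{\bP^1}X$, which is
therefore contained in some $R_j$. By Lemma~\ref{lem:chains}, $K_X$ is
numerically trivial on every fibre of $f$. It is torsion on the generic fibre,
so it is $\Q$-linearly equivalent to a vertical divisor. Zariski's lemma on a
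general hyperplane section then gives $K_X\equiv aS$ with $a\in\Q$. Likewise
$K_Y\equiv a'S'$.

Choose a curve in $Z$ that meets $Z^\circ$ and dominates $\bP^1$. We have
$fp=gq$ on it, so property~(c) of the support gives $a=a'$. Since $X$ is
uniruled, $a<0$. Thus $-K_Y$ is nef and not numerically trivial.

Suppose that $Y$ is not rationally connected. By~\cite{PS} we have
$h^{i,0}(Y)=0$ for $i>0$. So the base of the Cao--H\"oring fibration of $Y$ is
an Enriques surface, and
\[ Y=(T\times\bP^1)/(\sigma,\iota), \]
where $T$ is a K3 surface, $\sigma$ is a free involution, and $\iota^2=1$. The
map $g$ is the projection to $\bP^1/\iota$, because both maps have connected
fibres and contract exactly the $K_Y$-trivial curves.

If $\iota\neq1$, then over a dense open subset of $B$ the \'etale cover
$T\times\bP^1\ra Y$ is the pull-back of the double cover $\bP^1\ra\bP^1/\iota$.
By Proposition~\ref{prop:covers}, $X$ has a connected \'etale double cover. This
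is impossible, since rationally connected varieties are simply connected.

If $\iota=1$, then $K_Y\equiv-2S'$, and so $K_X\equiv-2S$. On a simply connected
variety numerical and linear equivalence of divisors agree. Hence $K_S$ is
trivial, and $c_2(S)$ is $0$ or $24$. On the other hand the normal bundle of $S$
is trivial, so Riemann--Roch gives
\[ 1=\chi(\cO_X)=\frac{c_1(X)\,c_2(X)}{24}=\frac{c_2(S)}{12}. \]
This contradiction finishes the proof.
\end{proof}

\end{document}
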